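\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\smm}{\textup{\textsc{SMMMove}}}

\title{Strategy-Stealing is Non-Constructive at Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strategy-stealing shows that the first player wins every draw-free symmetric Maker-Maker game.
Bodwin and Grossman proved that finding a winning move is $\PSPACE$-hard when the winning sets are described by circuits.
We prove the same for explicitly listed winning sets of size at most three, which is optimal unless $\mathsf{P}=\PSPACE$.
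When both players have the same winning sets, we obtain hardness with sets of size at most four for draw-free games, and at most three for games promised to be first-player wins.
We also show that deciding whether the first player wins an ordinary Maker-Maker game of rank three is $\PSPACE$-complete.
This was known for rank four, and three was the only rank left open.
\end{abstract}

\section{Introduction}

A proof that an object exists need not help us to find it.
When the object is easy to verify, this gap is studied through the class $\mathsf{TFNP}$ \cite{MP}.
Bodwin and Grossman \cite{BG} studied it for \emph{strategy-stealing}, where the object is a winning move in a game, and they showed that the search problem is $\PSPACE$-hard.

The games in their main theorem are specified by circuits.
The winning sets come from paths across Hex boards, so they have unbounded size and may be exponentially numerous.
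Many classical applications of strategy-stealing, however, are to games like Tic-Tac-Toe, which have a short list of small winning sets.
This paper determines how small the winning sets can be before the hardness disappears.

\subsection{Positional Games and Strategy-Stealing}

\begin{definition}[Symmetric Maker-Maker Game]
A \emph{Maker-Maker game} consists of a finite set $U$ and two families $W_1,W_2$ of subsets of $U$.
Players 1 and 2 take turns claiming free elements, starting with player 1.
Player $i$ wins by owning a member of $W_i$ before the opponent has won; if nobody does, the game is drawn.
The \emph{rank} is the largest size of a winning set.
The game is \emph{symmetric} if an involution of $U$ exchanges $W_1$ and $W_2$.\footnote{Such a game is also symmetric in the sense of \cite{BG}. Elsewhere the term ``Maker-Maker'' usually means $W_1=W_2$.}
It is \emph{draw-free} if, for every partition $U=U_1\cup U_2$, some $U_i$ contains a member of $W_i$.
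\end{definition}

\begin{theorem}[Nash; see \cite{HJ}]
The first player wins every draw-free symmetric Maker-Maker game.
\end{theorem}
\begin{proof}[Proof Sketch]
One of the players has a winning strategy.
If it were the second, the first could make any move and then follow the mirror image of that strategy, since an extra element never hurts its owner.
Both players would then win.
\end{proof}

At rank two this theorem is constructive.
Galliot and S\'enizergues \cite{GS1} decide in polynomial time whether the player to move wins, for arbitrary $W_1,W_2$ of rank at most two.
Running their algorithm on all positions after one and two moves yields an optimal move.
This leads to our question:
\begin{center}
\emph{At what rank does strategy-stealing stop being constructive?}
\end{center}

\subsection{Our Results}

We study the following restriction of the problem $\smm$ of \cite{BG}.

\begin{definition}[$\smm_k$]
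\leavevmode
\begin{itemize}
\item Input: a symmetric Maker-Maker game of rank at most $k$, with $W_1$ and $W_2$ given as lists.
\item Output: an optimal first move.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:drawfree}
\leavevmode
\begin{enumerate}
\item[(a)] $\smm_3$ is $\PSPACE$-hard on draw-free games.
\item[(b)] $\smm_4$ is $\PSPACE$-hard on draw-free games with $W_1=W_2$.
\end{enumerate}
\end{theorem}

Part (a) answers the question above.
Part (b) keeps both promises in the main theorem of \cite{BG}, and implies that theorem.
We can also reach rank three with equal winning sets if we promise only that a winning move exists.

\begin{theorem}\label{thm:search}
$\smm_3$ is $\PSPACE$-hard on games with $W_1=W_2$ that are won by the first player.
\end{theorem}

In all three reductions the winning first move is unique, and it is one of two elements named in advance.
We do not obtain rank three, draw-freeness and $W_1=W_2$ all at once; see Section~\ref{sec:open}.
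Our construction also settles the decision problem for rank three, which is left open in \cite{GS1,Gal}.

\begin{theorem}\label{thm:decision}
It is $\PSPACE$-complete to decide whether the first player wins a Maker-Maker game of rank three with $W_1=W_2$.
This holds even if one winning set has size two and all others have size three.
\end{theorem}

The main difficulty at rank three is that, when $W_1=W_2$, every triple can be used by either player and in any order.
We first turn a quantified formula into a \emph{constraint game}, in which playing out of order helps neither side.
We then implement each constraint by a four-vertex gadget, called a \emph{mine}, which one player can use to attack and the other only to defend.
For Theorem~\ref{thm:drawfree}, we strengthen the mines so that the attack survives the loss of a move, and we give the defender a separate game that she wins slowly.

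\subsection{Related Work}

Schaefer \cite{Sch} proved that Maker-Breaker games, in which the second player only blocks, are $\PSPACE$-complete at rank $11$.
This was lowered to $6$ by Rahman and Watson \cite{RW}, to $5$ by Koepke \cite{Koe}, and to $4$ by Galliot \cite{Gal}.
Rank three is in $\mathsf{P}$ \cite{GGS}, in contrast with Theorem~\ref{thm:decision}.
Byskov \cite{Bys} transferred hardness to Maker-Maker games at the cost of one in the rank.
For $W_1=W_2$, the best previous results were $\PSPACE$-completeness at rank four, by Galliot and S\'enizergues \cite{GS2}, and for $4$-uniform games, by Galliot \cite{Gal}.
These results distinguish a win from a draw, a question that is trivial for draw-free games.

The closest work is \cite{GS1}, which proves $\PSPACE$-completeness for $3$-uniform games \emph{after one round of play}.
That round is not optimal, so the result does not cover starting positions.

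We borrow several ideas.
The language of blue and red edges is from \cite{GS1}.
A two-element winning set through which the players choose sides appears in \cite{BG} and, in the form used here, in \cite{GS2}.
The reduction of \cite{GS2} also uses alternating blue and red pairs to force moves, and forcing moves to destroy the opponent's gadgets.
Doubling a board to remove the effect of the turn order is an idea of \cite{BG}.

\section{Non-Constructiveness with Small Winning Sets}

We first develop the tools common to all three theorems, and then treat the two classes of games in turn.

\subsection{Boards and the Choice of Sides}

A \emph{board} is a finite set of vertices with \emph{blue} and \emph{red} edges, each of size at least two.
Left (he) wins by first claiming a blue edge, and Right (she) by first claiming a red edge.
Either may start.
A \emph{threat} is a free vertex that would win at once for the player in question.
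A move is a \emph{check} if the mover has a threat after it, and is \emph{quiet} otherwise.
A player who has no threat must block a check or lose.
We write $+$ for disjoint union, and use three standard facts (see \cite{GS1}).

\begin{enumerate}
\item Extra vertices never hurt. So our strategies may pass, and what a player can guarantee moving second can be guaranteed moving first.
\item If some disjoint pairs have the property that every edge of the opponent contains one, then a player avoids losing by answering within the pairs.
\item If a player can avoid losing on $G'$ moving second, then he or she can guarantee on $G+G'$ whatever could be guaranteed on $G$, by always answering on the board where the opponent has just moved.
\end{enumerate}

\begin{lemma}\label{lem:sides}
Consider a Maker-Maker game in which $\{u,v\}\in W_1\cap W_2$ and all other winning sets have size at least three.
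Suppose that, whichever player is given $u$ while the other is given $v$, the remaining game is a copy of the board $G$ with the owner of $u$ as Left.
Then $u$ is a winning first move if and only if Left wins $G$ moving first, and $v$ is one if and only if Right wins $G$ moving first.
Unless both are winning, no other first move is winning.
\end{lemma}
\begin{proof}
Claiming one of $u,v$ forces the opponent to claim the other, which gives the first assertion.
Suppose that Right does not win $G$ moving first, and that player 1 opens with $x\notin\{u,v\}$.
Player 2 claims $u$.
Player 1 has no threat, so must claim $v$.
The position is now $G$ after the opening move $x$ by Right, so player 1 does not win.
If instead Left does not win moving first, player 2 claims $v$.
\end{proof}

Let $G$ be a board in which no edge of size two has both colors.
Define a game $H(G)$ with $W_1=W_2$ by adding vertices $u,v$ and taking as winning sets
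\begin{itemize}
\item $\{u,v\}$, and every edge of $G$ that has both colors;
\item $E\cup\{u\}$ for every edge $E$ that is only blue;
\item $E\cup\{v\}$ for every edge $E$ that is only red.
\end{itemize}
Lemma~\ref{lem:sides} applies to $H(G)$.
If $G$ has rank three and all its triples have both colors, then $H(G)$ also has rank three.

\subsection{The Constraint Game}

We reduce from the following problem.

\begin{theorem}[\cite{SM}]\label{thm:qbf}
It is $\PSPACE$-complete to decide the truth of
$\varphi=\forall y_1\exists x_1\cdots\forall y_n\exists x_n\,\psi$,
where $\psi$ is a nonempty CNF formula.
\end{theorem}

We replace $\varphi$ by the conjunction of two copies on disjoint variables, with one quantifier prefix after the other.
Thus we may assume that, \emph{if $\varphi$ is false, the universal player can force two clauses with no common variable to be false.}

\paragraph{The pieces.}
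A \emph{link} is a pair of \emph{ends}, called its \emph{trigger} and its \emph{key}.
Let $N=2n$.
We have disjoint links arranged in layers $1,\dots,N$, and disjoint sets of \emph{tokens} $T_1,\dots,T_N$.
\begin{itemize}
\item Layer $2i-1$ has two links, one for each $\lambda\in\{y_i,\neg y_i\}$, with key $r_\lambda$. We set $T_{2i-1}=\{X_{x_i},X_{\neg x_i}\}$.
\item Layer $2i$ has one link, whose key $w_i$ is called a \emph{master key}. The set $T_{2i}$ has one token.
\end{itemize}
A \emph{constraint} is a set of ends and tokens. There are two kinds.
\begin{itemize}
\item \emph{Gate $j$}, for $2\le j\le N$, consists of the constraints $\{r,q\}\cup T_j$, for every key $r$ of layer $j-1$ and every trigger $q$ of layer $j$.
Gate $1$ consists of the constraints $\{q\}\cup T_1$, for the triggers $q$ of layer $1$.
\item Each clause of $\psi$ gives a \emph{final constraint}.
It contains $r_\lambda$ for each universal literal $\lambda$ of the clause, $X_\lambda$ for each existential literal $\lambda$ of the clause, and all the master keys.
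\end{itemize}
Note that each end occurs in at most one gate.

\paragraph{The rules.}
In each round, Left claims a free end, names a constraint, or names a token.
Right then \emph{buys} at most one token; if Left named a token, she must own it afterwards.
She also \emph{splits} any number of \emph{intact} links, meaning links with both ends free.
To split a link, she takes the end of her choice and gives the other to Left.

A constraint is \emph{satisfied} if Right owns one of its elements.
It is \emph{open} if it is not satisfied, and it has been named or contains an end owned by Left.
Right \emph{survives} the round if no constraint is open at its end.

\begin{lemma}\label{lem:true}
If $\varphi$ is true, Right can survive every round.
\end{lemma}
\begin{proof}
If Left names a token, Right buys it if necessary, and nothing becomes open.
We consider only his other moves.

Call Right \emph{safe} if no constraint is open and all final constraints are satisfied.
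She can then stay safe: a move of Left opens constraints in at most one gate $j$, and any token of $T_j$ satisfies them all.

Until she is safe, she maintains the following \emph{state $k$}, for some $k<N$:
\begin{itemize}
\item no constraint is open, the gates before $k$ are satisfied, and all links in layers $k,\dots,N$ are intact;
\item she has assigned values to the variables $y_i,x_i$ with $2i-1<k$, following a winning strategy of the existential player, and she owns $r_\lambda$ or $X_\lambda$ for every literal $\lambda$ made true.
\end{itemize}
The game starts in state $1$.
If these conditions hold with $k\ge N$, then the assignment satisfies $\psi$ and she is safe.

For $j\le\ell\le N+1$ and $j\le N$, let $\mathrm{Run}(j,\ell)$ be the reply in which she obtains a token of $T_j$ and takes all the keys of layers $j,\dots,\ell-1$.
This satisfies gates $j,\dots,\min(\ell,N)$.
The triggers given to Left occur only in those gates, so they open nothing.
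In state $k$ she replies as follows.

\begin{enumerate}
\item \emph{Left names a constraint, or claims an end in a layer before $k$.}
She plays $\mathrm{Run}(k,N+1)$, after which every constraint is satisfied.

\item \emph{Left claims a key in layer $\ell$, where $k\le\ell<N$.}
This key occurs only in gate $\ell+1$ and in final constraints.
She plays $\mathrm{Run}(\ell+1,N+1)$, obtains $w_n$, and is safe.

\item \emph{Left claims a trigger in layer $\ell\ge k$, or he claims $w_n$, in which case we put $\ell=N$.}
She plays $\mathrm{Run}(k,\ell)$.
If this gives her a master key, she is safe.
Otherwise either $\ell=k$, or $k$ is odd and $\ell=k+1$.

If $k$ is even, she is in state $k+1$.
If $k=2i-1$, she needs a key $r_\lambda$ of layer $k$.
She already has one when $\ell=k+1$, and when $\ell=k$ she splits the other link of that layer, whose trigger occurs only in gate $k$.
She assigns $y_i$ so that $\lambda$ is true, and assigns $x_i$ by the winning strategy.
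As the token of the run she chooses the one for the true literal of $x_i$.
The conditions of state $\ell+1$ now hold.
In particular, if Left claimed $w_n$, then all final constraints are satisfied. \qedhere
\end{enumerate}
\end{proof}

For the converse, we first show that Right cannot split links ahead of time.

\begin{lemma}\label{lem:ahead}
Let $0\le j<N$. Suppose that no constraint is open, and that
\begin{enumerate}
\item[(i)] Right owns no token of $T_{j+1},\dots,T_N$, and every link after layer $j$ is intact or split;
\item[(ii)] if $j\ge1$, she does not own all the keys of layer $j$;
\item[(iii)] some final constraint contains none of her tokens and none of her keys from layers $1,\dots,j$.
\end{enumerate}
Then every link after layer $j$ is intact.
\end{lemma}
\begin{proof}
Suppose she owns a key in a layer $\ell>j$, and take the least such $\ell$.
Left owns the trigger $q$ of that link.
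Gate $\ell$ has a constraint consisting of $q$, the tokens $T_\ell$ and, if $\ell>1$, a key of layer $\ell-1$ that she does not own.
This constraint is open, a contradiction.

So she owns no key after layer $j$.
Suppose she owns a trigger in a layer $\ell>j$, and take the greatest such $\ell$.
Left owns the key $r$ of that link.
If $\ell<N$, the constraints of gate $\ell+1$ containing $r$ are open.
If $\ell=N$, then $r=w_n$ and the constraint in (iii) is open.
\end{proof}

\begin{lemma}\label{lem:false}
If $\varphi$ is false, Left has a strategy that only claims ends, against which Right must buy a new token to survive each of rounds $1,\dots,N-1$, and cannot survive round $N$.
\end{lemma}
\begin{proof}
In round $j<N$, Left claims a trigger of layer $j$.
If $j=2i-1$, he assigns $y_i$ by the universal player's strategy, and chooses the link of the false literal.
The chosen link is no longer intact, so Right never gets its key.

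We show by induction that, if she survives round $j<N$, then she owns exactly one token from each of $T_1,\dots,T_j$ and no others, and all later links are intact.
We assign $x_i$ so that her token from $T_{2i-1}$ is that of the true literal.

In round $j$, gate $j$ has a constraint consisting of the claimed trigger, the tokens $T_j$ and, if $j>1$, the key of the link chosen in round $j-1$.
She must therefore buy a token of $T_j$.
The universal player still wins from the current partial assignment, so some clause has no true literal yet.
She owns no master key and no key of a false literal in layers $1,\dots,j$, so this clause gives condition (iii) of Lemma~\ref{lem:ahead}.
That lemma completes the induction.

After round $N-1$, all variables are assigned and two clauses with no common variable are false.
Left claims $w_n$, which opens both of their final constraints.
Neither contains an end of an intact link, and they share no token.
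So Right cannot satisfy both.
\end{proof}

\subsection{Mines}

To play this game on a board, we make each link a red edge.
Right can then split an intact link without losing the move, since claiming one end forces Left to claim the other.

We also need a gadget that lets Left win if he has the move and owns a given vertex $p$.
A first attempt is to use blue edges $\{a,b\}$ and $\{a,d,p\}$, so that claiming $a$ threatens both $b$ and $d$.
This fails because Left can run it backwards.
Without owning $p$, he claims $a$, forcing $b$, and then takes $p$ with check.
We repair the gadget by making this forced sequence continue until Right gets $d$.

\begin{definition}[Mine]
A \emph{mine} with a given set of \emph{sensors} has four new vertices $a,b,c,d$, blue edges $\{a,b\}$ and $\{c,d\}$, a red edge $\{b,c\}$, and a blue edge $\{a,d,p\}$ for each sensor $p$ (Figure~\ref{fig:mine}).
It is \emph{fresh} if $a,b,c,d$ are free, \emph{armed} if it is fresh and Left owns a sensor, and \emph{dead} if Right owns $a$ or $d$.
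\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,minimum size=7mm,inner sep=0pt}]
\draw[blue!20,line width=10mm,line cap=round,line join=round] (0,0)--(2.5,0.5)--(5,0);
\node[v] (a) at (0,0) {$a$};
\node[v] (p) at (2.5,0.5) {$p$};
\node[v] (d) at (5,0) {$d$};
\node[v] (b) at (1.5,-1.3) {$b$};
\node[v] (c) at (3.5,-1.3) {$c$};
\draw[blue,ultra thick] (a)--(b);
\draw[red,ultra thick,dashed] (b)--(c);
\draw[blue,ultra thick] (c)--(d);
\end{tikzpicture}
\caption{A mine with one sensor $p$. The dashed edge is red and the others are blue.}
\label{fig:mine}
\end{figure}

If a mine is armed, Left is to move and Right has no threat, then Left wins by claiming $a$.

\paragraph{Two boards.}
We build a board $A(\varphi)$ for Theorems~\ref{thm:search} and~\ref{thm:decision}, and a board $B(\varphi)$ for Theorem~\ref{thm:drawfree}.
In both, the links are red edges.
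Each token has its own \emph{token pairs} $\{z_i,\bar z_i\}$, which are also red edges.
The vertices $z_i$ are its \emph{outputs}, and Right owns the token if she owns an output.
For a constraint $C$, let $P(C)$ consist of the ends in $C$ and the outputs of the tokens in $C$.
Some sensors of a mine are called its \emph{handles}; they will let Right kill it by checks.

\medskip\noindent In $A(\varphi)$:
\begin{itemize}
\item Each token has three pairs and four mines, with sensor sets
\[
\{\bar z_1,z_2\},\qquad \{\bar z_2,z_3\},\qquad \{\bar z_3,z_1\},\qquad \{\bar z_1,\bar z_2,\bar z_3\}.
\]
\item Each constraint $C$ has two mines, both with sensor set $P(C)$.
\item Every triple $\{a,d,p\}$ is red as well as blue, and every sensor is a handle.
\end{itemize}
In $B(\varphi)$:
\begin{itemize}
\item Each token has two pairs and one mine, with sensors $\bar z_1,\bar z_2$ and no handles.
\item Each constraint $C$ has three mines, and each of these has two further new vertices $a',d'$, its \emph{guards}.
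The sensors of each of the three are $P(C)$ and all six guards, and the handles are $P(C)$.
\item A mine has red edges $\{a,a',p\}$ and $\{d,d',p\}$ for each handle $p$. The triples $\{a,d,p\}$ are only blue.
\end{itemize}
Both boards are computable from $\varphi$ in polynomial time.

\begin{lemma}\label{lem:defend}
If $\varphi$ is true, Right can avoid losing on $A(\varphi)$ and on $B(\varphi)$, moving second.
\end{lemma}
\begin{proof}
Right wins at once whenever she can, so we may assume that Left blocks her checks whenever he has no threat.
She simulates the constraint game using Lemma~\ref{lem:true}.
The play is divided into episodes, each begun by Left, and between episodes she maintains the following.
\begin{itemize}
\item The ends are owned as in the simulation. She owns an output of each bought token, and the pairs of the other tokens are free.
\item Every mine is fresh or dead, and none is armed. A mine is dead if she owns one of its handles or if it belongs to a bought token.
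\item Every blue edge of size two is entirely free or contains a vertex of hers.
\end{itemize}
In particular, Left has no threat at the start of an episode.

Suppose Left claims one of $a,b,c,d$ in some mine.
Right claims the other vertex of the blue edge of size two containing it, or passes if she already owns that vertex.
This restores the conditions unless the mine was fresh and Left claimed $a$ or $d$, say $a$.
In that case $b$ was his only threat, since the mine was not armed.
Her move $b$ forces $c$, and she then claims $d$, killing the mine.

Any other move of Left is quiet.
She reads an end as a claim of that end, a vertex of a token pair as naming that token, and a guard as naming its constraint.
She carries out her simulated reply in three steps.

\begin{enumerate}
\item She splits the required links by checks.
If she buys a token, at most one of its pairs has been touched.
In $A(\varphi)$ we may assume by cyclic symmetry that pairs $2$ and $3$ are free.
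She takes $z_2$ and $\bar z_3$ by checks, which gives her a handle in three of the four mines.
In $B(\varphi)$ she takes the output of a free pair by a check.
Either way, she lacks a handle in just one mine of the token.

\item She kills each fresh mine in which she has a handle.
In $A(\varphi)$ she claims $a$, forcing $d$.
Left's only threat is then $c$, and she claims it, forcing $b$.
In $B(\varphi)$ at least one guard of the mine is free, since both were free at the start of the episode.
She claims $a$ forcing $a'$, or $d$ forcing $d'$.

\item If she bought a token and its remaining mine is fresh, she claims the vertex $a$ of that mine. Otherwise she passes.
\end{enumerate}

Left owns a vertex $a$ or $d$ only in dead mines.
So his forced moves create no threats other than the one answered in step 2.

It remains to see that no mine is armed afterwards.
If Left owns a vertex of a token pair, that token has been bought, so its mines are dead and the constraints containing it are satisfied.
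If he owns an end in a constraint $C$, then $C$ is satisfied because Right survives.
If he owns a guard of $C$, then either he named $C$ or he received the guard in step 2, and again $C$ is satisfied.
All mines of satisfied constraints are dead after step 2.
\end{proof}

\paragraph{Left's attack.}
We call two vertices \emph{partners} if they form a link, a token pair, or a pair $\{b,c\}$.
In $A(\varphi)$ we also make $a,d$ partners, and in $B(\varphi)$ we make $a,a'$ partners and $d,d'$ partners.
These pairs are disjoint, and every red edge contains one.
In particular, Left can always avoid losing on either board.

A position is \emph{covered} if every red edge with no vertex of Left contains two free partners.
In a covered position Right has no threat.
If she checks, her only threat is the partner of the vertex she claimed, and the position is covered again once Left blocks.
A \emph{turn} of Right is a sequence of checks, each blocked by Left, followed by one quiet move.
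Her turn \emph{ends in} a mine if the quiet move is its vertex $a$ or $d$.
From now on Left wins at once whenever he can, and we disregard the plays in which this happens.

\begin{lemma}\label{lem:touch}
Suppose a turn starts in a covered position.
Consider a mine that is fresh at the start of the turn, and in which Right has no handle just before her quiet move.
Then the mine is still fresh after the turn, unless the turn ends in it.
\end{lemma}
\begin{proof}
Without a handle, claiming $a$, $d$ or a guard is not a check.
So the first of $a,b,c,d$ to be claimed is claimed by Right, and if it is $a$ or $d$, the turn ends in the mine.
If it is $b$, Left blocks at $c$ and threatens $d$.
She must claim $d$, which ends the turn.
The case of $c$ is symmetric.
\end{proof}

Call a mine \emph{exposed} if Left owns a sensor and Right owns no handle.

\begin{lemma}\label{lem:token}
Suppose Right owns a token, and each of its pairs is either free or split between the players.
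Then one of its mines is exposed.
If only one is, Left owns all the handles of that mine.
\end{lemma}
\begin{proof}
This is immediate in $B(\varphi)$.
In $A(\varphi)$, name the mines by their sensor sets.
If Right owns all three outputs, Left owns all of $\{\bar z_1,\bar z_2,\bar z_3\}$.
Otherwise, by cyclic symmetry, she owns $z_1$ but not $z_2$, so $\{\bar z_1,z_2\}$ is exposed.
If Left owns $z_2$, we are done.
If not, pair $2$ is free and a second mine is exposed: $\{\bar z_2,z_3\}$ if Right owns $\bar z_3$, and $\{\bar z_1,\bar z_2,\bar z_3\}$ if she does not.
\end{proof}

Call a position on any board \emph{harmless} if Right has no threat and Left, by winning at once when he can and otherwise blocking, does not lose as long as she plays only checks.
Covered positions are harmless, and so are disjoint unions of harmless positions.

\begin{lemma}\label{lem:attack}
Suppose $\varphi$ is false.
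Left wins, moving first, on the disjoint union of an untouched copy of $A(\varphi)$ or $B(\varphi)$ and any harmless position.
\end{lemma}
\begin{proof}
Left makes the first claim of Lemma~\ref{lem:false} in the copy, and blocks all checks.
After each turn of Right, he wins if a mine is armed, and otherwise makes his next claim.
We show that the following hold before each claim.
\begin{itemize}
\item The copy is covered, each token pair is free or split, and Right has played only checks outside the copy.
\item Every mine that is not fresh has a handle owned by Right, or belongs to a token she owns.
\item The ends and tokens are owned as in a play of the constraint game that Right has survived.
\end{itemize}

Consider the position just before the quiet move of her next turn.
Let $S$ be the set of exposed mines that belong to a constraint, or to a token that she did not own before the turn.
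These mines were fresh when the turn began.
By Lemma~\ref{lem:touch}, each is armed after the turn unless the turn ends in it.
So Left wins unless $|S|\le1$ and the turn ends in the member of $S$, if there is one.

Assume this is the case.
An open constraint would contribute at least two mines to $S$, and by Lemma~\ref{lem:token} each newly owned token contributes at least one.
Her checks obtain ends only by splitting intact links.
They therefore form a legal reply in the constraint game, and she survives the round.
By Lemma~\ref{lem:false}, she has a new token.
(The same reasoning shows that the board cannot fill up before her quiet move, since $S$ would then be empty.)

The turn thus ends in the only exposed mine of the new token.
By Lemma~\ref{lem:token}, Left owns all the handles of that mine.
Every red edge through her quiet move therefore contains a vertex of Left, and the copy is still covered.
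The other conditions also persist.
Since she cannot survive round $N$, Left wins.
\end{proof}

\subsection{Games with Equal Winning Sets}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
The problem is in $\PSPACE$, since a game lasts at most $|U|$ moves.
All triples of $A(\varphi)$ have both colors, so every winning set of $H(A(\varphi))$ other than $\{u,v\}$ has size three.
Right does not win $A(\varphi)$ moving first, because Left can answer with partners.
By Lemmas~\ref{lem:defend} and~\ref{lem:attack}, Left wins moving first exactly when $\varphi$ is false.
By Lemma~\ref{lem:sides}, the first player wins $H(A(\varphi))$ exactly when $\varphi$ is false.
Since $\PSPACE$ is closed under complement, the theorem follows from Theorem~\ref{thm:qbf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
By Theorem~\ref{thm:qbf} and closure under complement, we can compute in polynomial time a formula $\varphi'$ of the same form as $\varphi$ with the opposite truth value.
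Let $A'$ be $A(\varphi')$ with its colors exchanged, and let $G=A(\varphi)+A'$.
The game $H(G)$ has rank three.

Suppose $\varphi$ is false.
By Lemma~\ref{lem:defend}, Left avoids losing on $A'$ moving second.
On $A(\varphi)$ he wins moving first and avoids losing moving second, so the same holds on $G$.
By Lemma~\ref{lem:sides}, $u$ is the only winning first move in $H(G)$.
Symmetrically, if $\varphi$ is true then $v$ is the only one.
\end{proof}

\subsection{Draw-Free Games}

Without draws, a first player who picks the wrong side must actually lose, despite having the move.
So we need a board whose winner does not depend on who starts.
We use the following known result.

\begin{theorem}[\cite{PSZ,Sche}]
There is an unsatisfiable CNF formula in which every clause has three literals on distinct variables, and any two clauses share at most one variable.
\end{theorem}

Fix such a formula.
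Let $K$ be the board whose vertices are the literals on its variables, whose blue edges are the pairs $\{\lambda,\neg\lambda\}$, and whose red edges are its clauses.

\begin{lemma}\label{lem:K}
The board $K$ is draw-free, and Right can avoid losing on it moving second.
A position of $K$ in which Right owns at most one vertex and Left owns none is harmless.
\end{lemma}
\begin{proof}
Suppose all vertices are claimed and Left has no blue edge.
Then Right owns a literal of each variable, and we may make these literals false.
Some clause is then false, and she owns all of it.
She avoids losing by answering within the blue pairs.

With no vertex she has no check.
If she owns only $\lambda$, a check claims a literal $\mu$ in a clause $\{\lambda,\mu,\nu\}$.
No other clause involves two of these three variables, so $\nu$ is her only threat.
Left blocks at $\nu$ and threatens $\neg\nu$.
She must claim $\neg\nu$, and for the same reason this move is quiet.
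\end{proof}

Let $D(\varphi)=B(\varphi)+B(\varphi)+K$.
This board has rank three, and it is draw-free because $K$ is.

\begin{lemma}\label{lem:second}
If $\varphi$ is true, Right wins $D(\varphi)$ moving second.
If $\varphi$ is false, Left wins $D(\varphi)$ moving second.
\end{lemma}
\begin{proof}
If $\varphi$ is true, Right avoids losing on all three components by Lemmas~\ref{lem:defend} and~\ref{lem:K}.
There are no draws, so she wins.

Suppose $\varphi$ is false.
Left blocks all checks, and we may assume that no mine is armed after a turn of Right, since he would then win.
We show that he can apply Lemma~\ref{lem:attack} after at most two turns.
Each of these turns will start with both copies of $B(\varphi)$ covered.
By Lemma~\ref{lem:touch}, each turn spoils the freshness of at most one mine in which she has no handle.

\medskip\noindent\emph{Claim.} After her first or second turn, consider a copy of $B(\varphi)$ in which no turn has ended in a token mine.
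Then all its links and token pairs are free, so she has no handle there.

\medskip\noindent
A move of hers on a free link or token pair is a check, so each is free or split.
The token mines of the copy are fresh and are not armed.
Hence Left owns no vertex $\bar z_i$, and Right owns no token.
If she owns nothing in $P(C)$, then at least one of the three mines of $C$ is fresh, so Left owns nothing in $P(C)$ either.
Thus no constraint is open, and Lemma~\ref{lem:ahead} with $j=0$ shows that no link is split.
She therefore owns nothing in any $P(C)$, and neither does Left.
Every output lies in some $P(C)$, so no token pair is split.
This proves the claim.

\medskip
Without handles, any move of hers on a mine or a guard leads to her quiet move in the same copy.
So a copy in which she has made no quiet move is untouched.
Also, her first move in $K$ is quiet.
There are now three ways for her first turn to end.

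\begin{enumerate}
\item \emph{With a move in $K$.}
Both copies are untouched and $K$ is harmless, so Lemma~\ref{lem:attack} applies.

\item \emph{In a token mine.}
The vertices $a,d$ of this mine lie in no red edge, so its copy is covered.
The other copy and $K$ are untouched, and Lemma~\ref{lem:attack} applies.

\item \emph{In a mine of a constraint $C$, or at a guard of such a mine.}
By the claim she has no handle.
If she claimed a guard, say $a'$, then the mine is fresh and Left claims $a$.
This restores a covered position and forces the sequence $b,c,d$, where her move $d$ is quiet.
We count this exchange as part of her first turn, which has still spoiled only one mine.

So in either case she has just claimed $a$ or $d$, and its partner is a free guard.
Left claims that guard.
The copy is covered again, and the other two mines of $C$ are armed.
Her second turn must end in a token mine of this copy.
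Otherwise she has no handle there by the claim, and one of the two mines is still armed.
Now this copy is covered, the other copy and $K$ are untouched, and Lemma~\ref{lem:attack} applies. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drawfree}]
For (b), take the game $H(D(\varphi))$, which has rank four.
It is draw-free, since either one player owns both $u$ and $v$, or the remaining game is $D(\varphi)$.
By Lemmas~\ref{lem:sides} and~\ref{lem:second}, its only winning first move is $u$ if $\varphi$ is false, and $v$ if $\varphi$ is true.

For (a), we avoid enlarging the triples by giving each player a separate board on which to be Left.
Add to $D(\varphi)$ an isolated vertex $\lambda^\circ$ for each vertex $\lambda$ of $K$, and call the result $D$.
Let $U=V_1\cup V_2\cup\{u,v\}$, where $V_1,V_2$ are disjoint copies of the vertex set of $D$.
The family $W_i$ consists of $\{u,v\}$ and the following sets:
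\begin{itemize}
\item on $V_i$: the blue triples, the sets $E\cup\{u\}$ for the blue edges $E$ of size two, and the sets $\{v,\lambda,\lambda^\circ\}$;
\item on $V_{3-i}$: the red triples, and the sets $E\cup\{v\}$ for the red edges $E$ of size two.
\end{itemize}
This game has rank three, and exchanging $V_1$ with $V_2$ exchanges $W_1$ with $W_2$.

Give $u$ to player $i$ and $v$ to the opponent, and call them Left and Right.
The game remaining on $V_i$ is $D$, so the whole game is draw-free as in (b).
On $V_{3-i}$ there remains a board $D^\circ$, which does not depend on $i$.
Left's edges in $D^\circ$ are the red triples of $D$.
Right's edges are the blue triples of $D$ and the pairs $\{\lambda,\lambda^\circ\}$.

Each player can avoid losing on $D^\circ$ moving second.
Left uses the pairs $\{a,d\}$ and $\{\lambda,\lambda^\circ\}$.
Right uses the pairs $\{a,a'\}$ and $\{d,d'\}$ in the copies of $B(\varphi)$.
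After Left's first move among the vertices $\lambda,\lambda^\circ$, she claims in succession every $\lambda$ whose pair is free.
Each of these moves forces Left to claim $\lambda^\circ$, which lies in none of his edges.
She thus obtains all but one of the vertices of $K$, and so meets every clause.

Consequently the conclusions of Lemma~\ref{lem:second} hold for $D+D^\circ$.
By Lemma~\ref{lem:sides}, the only winning first move is $u$ if $\varphi$ is false, and $v$ if $\varphi$ is true.
\end{proof}

\section{Open Questions}\label{sec:open}

Two natural strengthenings of our results remain open.

\paragraph{All Three Restrictions Together.}
Is $\smm_3$ hard on draw-free games with $W_1=W_2$?
We have shown hardness under any two of the three restrictions.
Our way of excluding draws relies on only one player being able to use the triples of $K$.
With equal winning sets, this costs one extra vertex in each triple.

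\paragraph{Uniform Games.}
The games of Theorem~\ref{thm:decision} have one winning set of size two.
Can it be removed?
Lemma~\ref{lem:sides} uses this set to let the second player choose a side with check.
In a $3$-uniform game her first move is never a check, so this step would need a different argument.

\end{document}
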